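\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Nin}{N_{\mathrm{in}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Spin Polarization Locking below the Shot-Noise Limit in Evaporatively Cooled Bose Gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spin-selective evaporation is a standard way to polarize a Bose gas, but existing models provide no stable intermediate polarization and no estimate of its noise. We derive the evaporation rates of a nondegenerate spin mixture for arbitrary spin-dependent potentials and depths, including bosonic exchange, and solve the resulting spin dynamics. The composition locks to an attractor that is set by the magnetic field and is independent of the initial populations. In a deep trap the attractor is obtained in closed form, and it is a pure spin state if and only if that state is trapped more deeply than the others by at least $k_\mathrm{B}T\ln2$. Whenever the attractor contains all sublevels, the population fluctuations fall below shot noise. At zero gradient, evaporation alone entangles an initially unpolarized thermal gas: for spin 1, the SU(3) squeezing parameter falls from $4/3$ to $8/9$, crossing the separable bound once about $60\%$ of the atoms have left.
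\end{abstract}

\maketitle

\section{Introduction}

Evaporative cooling is the usual last step toward quantum degeneracy \cite{Ketterle}. An optical trap holds all magnetic sublevels at once, so evaporation also decides the spin composition of the sample. The mean of this composition and its fluctuations are the starting point for spinor-gas experiments and for quantum metrology \cite{Pezze}.

A magnetic field gradient makes the trap depth spin dependent. This effect, known as spin distillation, has produced condensates in each $F=1$ sublevel \cite{Cennini,Couvert}, and it is used in sources for microgravity interferometry \cite{Calviac}. The kinetic theory of evaporation is due to Luiten, Reynolds and Walraven \cite{Luiten}, and it has been applied to sympathetic cooling of mixtures \cite{Geist,Mosk}. In Fermi gases, evaporation can also change the polarization through slow spin transport \cite{Parish}. The closest work is that of Fan \emph{et al.} \cite{Fan}. They extended the rate formula of Ref.~\cite{Luiten} to three sublevels, and they tuned the magnetization of $^{87}$Rb through the gradient, the null point and the duration of a quadrupole field.

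However, the rate coefficient of Ref.~\cite{Fan} is a product of one factor for the escaping atom and one for its collision partner. At fixed relative depths, such a model either freezes the composition or eliminates all but the most slowly evaporating sublevels. An intermediate polarization must then be caught by timing, and it inherits the errors of the initial state. The model also leaves the precision of the polarization undetermined.

Here we show that bosonic exchange removes this limitation. Atoms in the same sublevel collide twice as often as atoms in different sublevels, so a sublevel in excess evaporates faster. We first evaluate the collision integral exactly for unequal depths and potentials. We then prove that the composition has a global attractor, and we obtain the control curve and the threshold for full polarization. Finally, we prove that the same restoring effect reduces the spin noise below shot noise, and that at zero gradient it entangles the spins.

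Nonlinear loss is known to reduce fluctuations of the total atom number \cite{Whitlock,Sortais}, and two-body loss has been proposed for entangling fermions \cite{FossFeig}. Spin entanglement in thermal bosons has been produced by nondemolition measurement \cite{Behbood} and by spin-changing collisions of an atom pair \cite{Ruksasakchai}. The collective spin variances of an ideal Bose gas in equilibrium reveal none \cite{Roscilde}. To our knowledge, the attractor, the threshold, and the noise reduction and entanglement by spin-independent evaporation are new. All our results are analytic; we report no experiment or simulation.

\section{Theoretical model}

We consider $d$ sublevels of one bosonic species, with $d=3$ for $F=1$. We use the quasi-equilibrium assumptions of Refs.~\cite{Luiten,Fan}:
\begin{enumerate}
\item The gas is far from degeneracy.
\item Thermalization is fast compared with evaporation, so every sublevel has a truncated Boltzmann distribution at a common temperature $T$.
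\item An atom promoted above the trap depth leaves without colliding again.
\item Collisions are elastic and $s$-wave, with one scattering length $a_s$.
\end{enumerate}
Direct and exchange amplitudes interfere only for equal spins. The cross section is therefore
\begin{equation}
\sigma_{ij}=4\pi a_s^2\,(1+\delta_{ij}),
\label{sigma}
\end{equation}
whereas Ref.~\cite{Fan} uses $8\pi a_s^2$ for all pairs.

We measure energies in units of $k_\mathrm{B}T$. Let $u_i(\bm r)$ be the total optical, gravitational and magnetic potential of sublevel $i$, measured from its own minimum, and let $\eta_i$ be its depth. The wells may have any shape, provided they overlap. The reference density is $n_i(\bm r)=N_ie^{-u_i}/V_i$, where
\begin{equation}
V_i=\int_{\text{well }i}\dd^3r\,e^{-u_i}P_{3/2}(\eta_i-u_i)
\end{equation}
and $P_s(x)=\int_0^xt^{s-1}e^{-t}\dd t/\Gamma(s)$.

Because the potentials differ, we evaluate the collision integral at each point. Let an $i$ atom change its kinetic energy from $E_1$ to $E_3$, while a $j$ atom goes from $E_2$ to $E_4$. For isotropic distributions, the rate per unit volume and per $\dd E_1\cdots\dd E_4$ is \cite{Luiten}
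\begin{equation}
\frac{2\sigma_{ij}\bar v}{\sqrt\pi}\,n_in_j\,e^{-E_1-E_2}\sqrt{E_{\min}}\;\delta(E_1+E_2-E_3-E_4).
\label{kernel}
\end{equation}
Here $\bar v=\sqrt{8k_\mathrm{B}T/\pi m}$, and $E_{\min}$ is the smallest of the four energies. For untruncated distributions, Eq.~(\ref{kernel}) integrates to the usual rate $\sqrt2\sigma_{ij}\bar v n_in_j$.

Write $a=\eta_i-u_i(\bm r)$ and $b=\eta_j-u_j(\bm r)$ for the local depths, each set to zero outside its well. The $i$ atom evaporates when $E_1<a<E_3$ and $E_2<b$. Its partner then loses energy and stays trapped, and $E_{\min}=\min(E_1,E_4)$. We remove $E_2$ with the delta function and integrate $E_3$ from $a$ to $b+E_1-E_4$. The local rate becomes $\sigma_{ij}\bar vn_in_je^{-a}w(a,b)$, with
\begin{multline}
e^{-a}w=\frac{2}{\sqrt\pi}\int_0^a\!\dd E_1\!\int_0^b\!\dd E_4\sqrt{\min(E_1,E_4)}\\
\times\left[e^{-a-E_4}-e^{-b-E_1}\right]_+
\label{wint}
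\end{multline}
and $[X]_+=\max(X,0)$.

For $b\le a$, the bracket is positive only when $E_1>E_4+a-b$. The $E_1$ integral then gives $w=W(b)$, where
\begin{align}
W(b)&=\frac{2}{\sqrt\pi}\int_0^b\!\dd E\sqrt E\left[(b-E-1)e^{-E}+e^{-b}\right]\nonumber\\
&=bP_{3/2}(b)-\tfrac52P_{5/2}(b).
\label{W}
\end{align}
For $b>a$ we use $[X]_+=X+[-X]_+$. The second piece is the previous case with the atoms interchanged, and it equals $e^{-b}W(a)$. The two exponentials in $X$ contribute
\begin{gather*}
e^{-a}\left(aP_{1/2}-\tfrac12P_{3/2}\right)-e^{-b}\left(P_{3/2}-P_{5/2}\right),\\
-e^{-b}\left(bP_{3/2}-\tfrac12P_{5/2}\right),
\end{gather*}
where all $P_s$ are evaluated at $a$. Adding the three contributions gives, for $b>a$,
\begin{equation}
w=aP_{1/2}-\tfrac12P_{3/2}-e^{a-b}\left[(1+b-a)P_{3/2}+P_{5/2}\right].
\label{wdeep}
\end{equation}
The evaporation rates are therefore
\begin{gather}
\dot N_i=-\sum_jK_{ij}N_iN_j,\label{rate}\\
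K_{ij}=\frac{\sigma_{ij}\bar v\,e^{-\eta_i}}{V_iV_j}\int\dd^3r\,e^{-u_j}\,w(\eta_i-u_i,\eta_j-u_j).
\label{K}
\end{gather}

Equation~(\ref{K}) is exact under assumptions 1--4. For identical potentials and $\eta_j\le\eta_i$, it reduces to Eq.~(7) of Ref.~\cite{Fan}, apart from the cross section. For $\eta_j>\eta_i$, that formula grows without bound with the depth of the partner, while Eq.~(\ref{K}) saturates. This second case is the one that governs the removal of an unwanted sublevel.

The rates take a universal form in deep traps. From Eq.~(\ref{wint}), $w$ increases with $b$. Also $W(b)=\int_0^bP_{5/2}(x)\,\dd x$ lies between $b-5/2$ and $b$, and $w(a,\infty)=\int_0^aP_{1/2}(x)\,\dd x\le a$. Hence
\begin{equation}
\min(a,b)-\tfrac52\le w(a,b)\le\min(a,b).
\end{equation}
Let the mean depth $\eta$ grow, while the differences $\eta_i-\eta_j$ and the thermal average of each $u_i$ over each cloud stay bounded. The integral in Eq.~(\ref{K}) is then $V_j[\eta+O(1)]$. Up to a relative error $O(1/\eta)$,
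\begin{equation}
K_{ij}=g_i(1+\delta_{ij}),\qquad g_i\propto e^{-\theta_i},
\label{deep}
\end{equation}
where $\theta_i=\eta_i+\ln V_i$ is an effective depth. Only differences of the $\theta_i$ matter. We call Eq.~(\ref{deep}) the deep-trap limit. At zero gradient it is exact, with equal $g_i$, for every depth and trap shape.

For concentric harmonic wells of equal frequency, we can keep all orders in $1/\eta$. Dropping exponentially small terms and using $\langle u\rangle=3/2$, we find $K_{ij}\propto(1+\delta_{ij})e^{-\eta_i}\bar w_{ij}$. With $\Delta_{ij}=\eta_j-\eta_i$,
\begin{equation}
\bar w_{ij}=\begin{cases}\eta_j-4,&\Delta_{ij}\le0,\\
\eta_i-2-(2+\Delta_{ij})e^{-\Delta_{ij}},&\Delta_{ij}>0.\end{cases}
\label{harm}
\end{equation}

\section{Control protocol}

We consider ramps in which $K$ changes only by an overall factor. This is automatic at zero gradient. It also holds when all potentials are lowered in proportion to $T$. In the deep-trap limit, it is enough to keep the differences $\theta_i-\theta_j$ fixed.

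For example, take the quadrupole geometry of Ref.~\cite{Fan}, with the null point well outside the cloud. Let the escape saddle lie a distance $\ell$ below the trap minimum. To first order in the axial gradient $B'$, the depth shifts by the difference of the Zeeman energies at these two points. For $|g_F|=1/2$,
\begin{equation}
\theta_{m_F}=\theta_0+m_F\Delta,\qquad|\Delta|=\frac{\mu_\mathrm{B}B'\ell}{2k_\mathrm{B}T}.
\label{Delta}
\end{equation}
For $^{87}$Rb, $\Delta$ is positive when the null point is below the trap. The protocol is to lower $B'$ in proportion to $T/\ell$.

We describe the state by the fractions $x_i=N_i/N$ and the magnetization $M=x_+-x_-$. As a clock we use $\tau=\ln(\Nin/N)$, where $\Nin$ is the initial atom number. The overall factor in $K$ then cancels, and Eq.~(\ref{rate}) becomes
\begin{equation}
\frac{\dd x_i}{\dd\tau}=x_i-p_i(x),\qquad p_i(x)=\frac{x_i(Kx)_i}{x^{\mathsf T}Kx}.
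\label{rep}
\end{equation}
Here $p_i$ is the share of sublevel $i$ in the escaping flux.

One property of $K$ controls both the mean and the noise: for some $\gamma>0$,
\begin{equation}
h^{\mathsf T}Kh\ge\gamma|h|^2\quad\text{whenever }\textstyle\sum_ih_i=0.
\label{S}
\end{equation}
In the deep-trap limit this holds for all depths, since $h^{\mathsf T}Kh=\sum_ig_ih_i^2$. By continuity, it also holds in any trap at sufficiently weak gradient. It fails for a product matrix such as that of Ref.~\cite{Fan}.

There is a simple test at finite depth for $d=3$. Write $K_{ij}=g_i(1+\delta_{ij}+e_{ij})$ with $e_{ii}=0$. Suppose that $|e_{ij}|\le e_*$ and $g_i/g_j\le4$. Then $g_i+g_j\le\frac52\sqrt{g_ig_j}$, and therefore
\begin{equation*}
h^{\mathsf T}Kh\ge\left(1-\tfrac52e_*\right)\textstyle\sum_ig_ih_i^2 .
\end{equation*}
So $e_*<2/5$ suffices. Equation~(\ref{harm}) gives $|e_{ij}|\le|\Delta_{ij}|/(\eta_i-4)$. It passes the test when all $\eta_i\ge8$ and all $|\Delta_{ij}|\le2\ln2$.

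\section{Analytic demonstration of spin polarization control}

\subsection{Initial-state dependence}

\emph{Under condition (\ref{S}), every initial composition with all $x_i>0$ converges to the same composition $x^*$.} It is determined, together with a constant $R$, by
\begin{equation}
(Kx^*)_i=R\ \text{ if }x_i^*>0,\qquad(Kx^*)_i\ge R\ \text{ if }x_i^*=0.
\label{KKT}
\end{equation}
In words, all surviving sublevels have the same loss rate per atom. The gas then evaporates without changing its composition, like an azeotrope in chemical distillation.

Equation~(\ref{rep}) is a replicator equation, and we use the standard relative-entropy argument for such equations \cite{Hofbauer}. Condition~(\ref{KKT}) is equivalent to $(x-x^*)^{\mathsf T}Kx^*\ge0$ for all compositions $x$. A solution exists by Brouwer's theorem, applied to the map that projects $x-Kx$ onto the simplex. Let $H=\sum_ix_i^*\ln(x_i^*/x_i)\ge0$ and $h=x-x^*$. Then
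\begin{equation}
\frac{\dd H}{\dd\tau}=-\frac{h^{\mathsf T}Kh+h^{\mathsf T}Kx^*}{x^{\mathsf T}Kx}\le-\frac{\gamma|h|^2}{\max_{ij}K_{ij}}.
\label{H}
\end{equation}
Thus $\int_0^\infty|h|^2\dd\tau$ is finite. Since $\dd h/\dd\tau$ is bounded, $h\to0$. This also proves that $x^*$ is unique.

The lock tolerates an imperfect ramp. If $K$ drifts by at most $\varepsilon$ in norm, the numerator in Eq.~(\ref{H}) is at least $\gamma|h|^2-\varepsilon|h|$. So $H$ decreases at a finite rate whenever $|h|\ge2\varepsilon/\gamma$. For an attractor with all $x_i^*>0$, the final error is $O(\varepsilon/\gamma)$, and it does not accumulate during the ramp.

\subsection{$\Delta$ dependence}

In the deep-trap limit, $(Kx)_i=g_i(1+x_i)$. Equation~(\ref{KKT}) then gives
\begin{equation}
x_i^*=\left[Ze^{\theta_i}-1\right]_+,
\label{xstar}
\end{equation}
with $Z$ fixed by $\sum_ix_i^*=1$. Conversely, \emph{any target composition is the global attractor for}
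\begin{equation}
\theta_i-\theta_j=\ln\frac{1+x_i^*}{1+x_j^*}.
\label{design}
\end{equation}
Depth differences of at most $k_\mathrm{B}T\ln2$ therefore reach every composition, if $d-1$ of them can be set independently.

A single vertical gradient, Eq.~(\ref{Delta}), already covers the full range of $M$. The locked magnetization is odd in $\Delta$, and for $\Delta\ge0$ Eq.~(\ref{xstar}) gives
\begin{equation}
M^*=\begin{cases}
\dfrac{8\sinh\Delta}{1+2\cosh\Delta},&\Delta\le\Delta_1,\\[2.5mm]
\dfrac{2e^\Delta-1}{e^\Delta+1},&\Delta_1\le\Delta\le\ln2,\\[2.5mm]
1,&\Delta\ge\ln2.
\end{cases}
\label{M}
\end{equation}
The $m_F=-1$ sublevel disappears at $\Delta_1=\ln[(\sqrt{13}-1)/2]\approx0.26$, where $M^*\approx0.70$. The $m_F=0$ sublevel disappears at $\Delta=\ln2$. For $\ell=50~\mu$m and $T=1~\mu$K, the second point corresponds to $B'\approx4$~G/cm.

A threshold exists in any trap. Near the pure state $k$, Eq.~(\ref{rep}) gives $x_i\propto N^{K_{ik}/K_{kk}-1}$. An impurity thus grows if $K_{ik}<K_{kk}$. Under condition~(\ref{S}), \emph{evaporation purifies sublevel $k$ if and only if $K_{ik}\ge K_{kk}$ for all $i$.} In the deep-trap limit this reads
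\begin{equation}
\theta_k-\theta_i\ge\ln2\quad\text{for all }i\ne k.
\label{threshold}
\end{equation}
Below threshold, further evaporation degrades a nearly pure sample. At zero gradient, an impurity fraction grows as $N^{-1/2}$.

The threshold is insensitive to finite depth. For harmonic wells with $\eta_k=\eta$, Eq.~(\ref{harm}) gives the critical depth difference $\Delta_c$ from
\begin{equation}
e^{\Delta_c}(\eta-2-\Delta_c)-2-\Delta_c=2(\eta-4).
\end{equation}
The solution is $\Delta_c\approx0.70$ for both $\eta=8$ and $\eta=10$.

The cost of purification follows from Eq.~(\ref{rate}). Put $S_i=\min_jK_{ij}/K_{kj}$, so that $(Kx)_i\ge S_i(Kx)_k$. Integration gives, at every time,
\begin{equation}
\frac{N_i}{N_{i,\mathrm{in}}}\le\left(\frac{N_k}{N_{k,\mathrm{in}}}\right)^{S_i}.
\end{equation}
In the deep-trap limit $S_i=\frac12e^{\theta_k-\theta_i}=K_{ik}/K_{kk}$, so the exponent is sharp near the pure state. For a depth difference of $3k_\mathrm{B}T$, giving up half of the wanted atoms reduces the impurity number by a factor of at least $10^3$.

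\subsection{Shot-to-shot fluctuations}

We now remove the atoms one at a time, at fixed $K$. An atom cannot collide with itself, so the next atom to leave has spin $i$ with probability
\begin{equation}
\frac{N_i\left[(K\bm N)_i-K_{ii}\right]}{\sum_jN_j\left[(K\bm N)_j-K_{jj}\right]}=p_i(x)+O(1/N),
\label{jump}
\end{equation}
where $\bm N=(N_1,\dots,N_d)$. We study $\Sigma=\operatorname{Cov}(\bm N)/N$ at the moment when $N$ atoms remain. We take $\Nin\to\infty$ at fixed $\tau$, and then let $\tau$ grow. Shot noise is the multinomial value $C(x)=\diag(x)-xx^{\mathsf T}$. The initial populations are assumed to have a limiting $\Sigma$, with fourth moments of the fluctuations of order $\Nin^2$. Independent spins satisfy this assumption.

\emph{If condition (\ref{S}) holds and all $x_i^*>0$, every nonconstant linear combination of the populations ends strictly below shot noise.}

We use a system-size expansion \cite{vanKampen}. Let $\bar x(\tau)$ solve Eq.~(\ref{rep}), and put $Y=\bm N-N\bar x$. One loss changes $Y$ by
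\begin{equation}
-\left[p(\bar x+Y/N)-p(\bar x)\right]-\zeta+O(1/N).
\label{Y}
\end{equation}
The noise $\zeta$ is bounded, with zero conditional mean and conditional covariance $C(p)+O(1/N)$. The function $p$ is smooth on the simplex because all $K_{ij}>0$. Burkholder's inequality for the sum of the $\zeta$, followed by Gronwall's inequality, gives $\langle|Y|^4\rangle=O(\Nin^2)$ at fixed $\tau$.

The nonlinear remainders in Eq.~(\ref{Y}) are $O(|Y|^2/N^2)$. Their sum is $O(1)$ in root mean square, which is negligible against $\sqrt N$. With $J=\partial p/\partial x$ evaluated at $\bar x$, the covariance therefore obeys
\begin{equation}
\frac{\dd\Sigma}{\dd\tau}=\Sigma-J\Sigma-\Sigma J^{\mathsf T}+C(p(\bar x)).
\label{Sigma}
\end{equation}

At the attractor, $p=x^*$ and $(Kx^*)_i=R$ for all $i$. Differentiating $p$ along vectors with zero sum gives $J=1+A$, where $A=CK/R$ and $C=C(x^*)$. By condition~(\ref{S}), the matrix
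\begin{equation}
AC+CA^{\mathsf T}=C(K+K^{\mathsf T})C/R
\end{equation}
is positive definite on these vectors, and so is $C$. By Lyapunov's criterion, the eigenvalues of $A$ on this subspace have positive real parts. Hence $\Sigma$ converges to the unique solution $\Sigma_\infty$ of
\begin{equation}
L\Sigma_\infty+\Sigma_\infty L^{\mathsf T}=C,\qquad L=\tfrac12+A.
\label{Lyap}
\end{equation}
Subtracting Eq.~(\ref{Lyap}) from $LC+CL^{\mathsf T}$ and solving, we find
\begin{equation}
C-\Sigma_\infty=\int_0^\infty\!\dd t\;e^{-Lt}\left(AC+CA^{\mathsf T}\right)e^{-L^{\mathsf T}t}.
\end{equation}
The right side is positive definite on vectors with zero sum, which proves the statement.

In the deep-trap limit the result is explicit:
\begin{equation}
\Sigma_\infty=\diag(s)-\frac{ss^{\mathsf T}}{\sum_is_i},\qquad s_i=x_i^*\,\frac{1+x_i^*}{1+3x_i^*}.
\label{s}
\end{equation}
To verify it, note that on vectors with zero sum $A=C\diag[1/(1+x_i^*)]$ and $C\diag(1/x_i^*)=1$. So $2L=C\diag(1/s_i)$ there. Since $C$ annihilates constant vectors, Eq.~(\ref{s}) gives $2L\Sigma_\infty=C$. Averaging this with its transpose yields Eq.~(\ref{Lyap}). For spin 1,
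\begin{equation}
N\Var M\to s_++s_--\frac{(s_+-s_-)^2}{s_++s_0+s_-}.
\end{equation}

At zero gradient, $A=1/(d+1)$ and $\Sigma_\infty=C\,(d+1)/(d+3)$. For spin 1 and independent, unpolarized initial spins, Eq.~(\ref{Sigma}) gives
\begin{equation}
N\Var M=\frac49+\frac29\left(\frac N\Nin\right)^{3/2}.
\label{VarM}
\end{equation}
The shot-noise value is $2/3$. Equation~(\ref{VarM}) does not depend on the trap shape, the depth or the ramp. With equal cross sections, $A$ would vanish and the noise would stay at $2/3$.

\subsection{Spin entanglement}

At zero gradient no spin basis is preferred, so we must retain the coherences between atoms. In a nondegenerate gas, each occupied orbital holds one atom. The spins are then described by a density matrix $\rho$ on $(\mathbb C^d)^{\otimes N}$, with the factors labeled by orbitals. Assumption 2 now means that the spins are uncorrelated with the orbitals, so that $\rho$ commutes with all permutations.

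The direct and exchange amplitudes of a collision are equal. A collision of atoms $k$ and $l$ thus acts on their spins as $1+\Pi_{kl}$, where $\Pi_{kl}$ swaps them. Up to normalization, one evaporation event gives
\begin{equation}
\rho\mapsto\sum_{k\ne l}\Tr_k\left[(1+\Pi_{kl})\,\rho\,(1+\Pi_{kl})\right].
\label{map}
\end{equation}
For diagonal $\rho$, this reproduces Eq.~(\ref{jump}). We also allow each loss to be spin blind with probability $\beta$, as in a background-gas collision.

Let $T_a$ be a basis of traceless Hermitian $d\times d$ matrices with $\Tr T_aT_b=\delta_{ab}$. Define $G_a=\sum_kT_a^{(k)}$ and $Q=\sum_aG_a^2$. Vitagliano \emph{et al.} \cite{Vitagliano} showed that every separable state satisfies
\begin{equation}
\xi^2\equiv\frac{\sum_a\Var G_a}{(d-1)N}\ge1.
\label{witness}
\end{equation}
Collisions without loss act through permutations, and uniform fields act through collective rotations. Both commute with $Q$.

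\emph{Starting from the completely mixed spin state, the state with $N\ge2d$ remaining atoms has}
\begin{equation}
\xi^2=\frac{d+1}{d}\,\frac{1+2\kappa(N/\Nin)^{1+2\kappa}}{1+2\kappa}+O(N^{-1/2}),
\label{xi}
\end{equation}
\emph{uniformly in $\Nin$, where $\kappa=(1-\beta)/(d+1)$.} We derive this in three steps.

First, we reduce Eq.~(\ref{map}) to a classical chain. By Schur--Weyl duality, $\rho$ is a mixture over Young diagrams $\lambda$ with $N$ boxes and at most $d$ rows. It is completely mixed within each irreducible representation of the permutation group, whose dimension we call $f_\lambda$.

We use two standard facts \cite{Okounkov}. On restriction to $N-1$ atoms, $\lambda$ splits into the diagrams $\lambda-\square$ obtained by removing one corner. Also, the Jucys--Murphy operators $X_k=\sum_{l<k}\Pi_{lk}$ commute, and their joint eigenvalues are the contents $c$ of the boxes. The content is the column index minus the row index, and $X_N=c(\square)$ on the component $\lambda-\square$.

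Since $\rho$ commutes with permutations, Eq.~(\ref{map}) is proportional to $\Tr_N[(N-1+X_N)\rho]$. The total loss rate is constant within each $\lambda$. A spin-blind loss thus removes a corner with probability $f_{\lambda-\square}/f_\lambda$, and we write $\langle\cdot\rangle_0$ for this average. An evaporation event weights the same probabilities by $N-1+c$. The mean content of the removed box is therefore
\begin{equation}
\bar c=\langle c\rangle_0+\frac{(1-\beta)\,\mathcal V}{N-1+\langle c\rangle_0},
\label{cbar}
\end{equation}
where $\mathcal V=\langle c^2\rangle_0-\langle c\rangle_0^2\ge0$.

Second, we compute these moments. Let $\chi_2$ and $\chi_3$ be the normalized characters of a transposition and of a 3-cycle. The normalized traces of $X_k$ and $X_k^2$ are $(k-1)\chi_2$ and $(k-1)+(k-1)(k-2)\chi_3$. Summing over $k$ gives the sums of $c$ and $c^2$ over all boxes, while $k=N$ gives the averages. Eliminating $\chi_2$ and $\chi_3$, we obtain
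\begin{equation}
\langle c\rangle_0=\frac2N\sum_{\square\in\lambda}c,\qquad
\langle c^2\rangle_0=\frac3N\sum_{\square\in\lambda}c^2-\frac{N-1}2 .
\end{equation}
The identity $\sum_aT_a\otimes T_a=\Pi-1/d$ gives
\begin{equation}
Q=Nd-\frac{N^2}d+2\sum_{\square\in\lambda}c .
\label{Qc}
\end{equation}

Introduce the centered row lengths
\begin{equation*}
l_r=\lambda_r-r+\frac{d+1}2-\frac Nd,\qquad r=1,\dots,d,
\end{equation*}
which sum to zero. Along each row, the sums of $c$ and $c^2$ telescope. They equal the increments of $t^2/2$ and of $t^3/3-t/12$ from $t=\frac12-r$ to $t=l_r+N/d-d/2$. This gives
\begin{align}
Q={}&\sum_rl_r^2-\frac{d(d^2-1)}{12},\label{Ql}\\
3\sum_{\square\in\lambda}c^2={}&\frac{N^3}{d^2}-\frac{3N^2}2+\left(d^2-\tfrac12\right)N\nonumber\\
&+3\left(\frac Nd-\frac d2\right)Q+\sum_rl_r^3 .
\end{align}
It follows that $\langle c\rangle_0=N/d-d+Q/N$ and
\begin{equation}
\mathcal V=\frac Qd+\frac{d\,Q}{2N}+\frac1N\sum_rl_r^3-\frac{Q^2}{N^2}.
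\label{V}
\end{equation}
As a check, Eq.~(\ref{V}) vanishes for a single row, where only one box can be removed.

By Eq.~(\ref{Qc}), one loss changes $Q$ by $-2c-d+(2N-1)/d$. With $q=d-1/d$, Eq.~(\ref{cbar}) gives the exact conditional mean of the new value $Q'$:
\begin{equation}
\overline{Q'}=\left(1-\frac2N\right)Q+q-\frac{2(1-\beta)\,\mathcal V}{\frac{d+1}{d}(N-d)+Q/N}.
\label{rec}
\end{equation}
The last term is the effect of exchange. It is never positive.

Third, we control the nonlinear terms. Initially $\langle Q\rangle=q\Nin$ and $\langle Q^2\rangle=O(\Nin^2)$, because the spins are independent with zero mean. Dropping the last term of Eq.~(\ref{rec}) shows by induction that $\langle Q\rangle\le qN$. A removal from row $r$ changes $Q$ by $-2l_r+1-1/d$. By Eq.~(\ref{Ql}), the square of this change is $O(Q+1)$. Hence
\begin{equation}
\langle Q'^2\rangle\le(1-4/N)\langle Q^2\rangle+O(N).
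\end{equation}
A second induction gives $\langle Q^2\rangle=O(N^2)$, with a constant that depends only on $d$.

Consequently $\langle|\sum_rl_r^3|\rangle\le\langle(\sum_rl_r^2)^{3/2}\rangle=O(N^{3/2})$. Substituting Eq.~(\ref{V}) into Eq.~(\ref{rec}) now leaves
\begin{equation}
\langle Q\rangle_{N-1}=\left(1-\frac{2+2\kappa}N\right)\langle Q\rangle_N+q+O(N^{-1/2}).
\label{lin}
\end{equation}
Without the error term, a particular solution is $qN/(1+2\kappa)$. The homogeneous solution is proportional to $N^{2+2\kappa}[1+O(1/N)]$. The errors add up to at most a constant times
\begin{equation*}
\sum_{n>N}n^{-1/2}(N/n)^{2+2\kappa}=O(N^{1/2}).
\end{equation*}
Finally, the state remains SU($d$) invariant, so $\langle G_a\rangle=0$ and $\xi^2=\langle Q\rangle/[(d-1)N]$. Matching the initial value proves Eq.~(\ref{xi}).

For $\beta=0$, the limiting value is
\begin{equation}
\xi_\infty^2=\frac{(d+1)^2}{d(d+3)}<1\quad\text{for every }d\ge2.
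\end{equation}
For spin 1, Eq.~(\ref{xi}) becomes
\begin{equation}
\xi^2=\frac89+\frac49\left(\frac N\Nin\right)^{3/2}+O(N^{-1/2}).
\label{xi3}
\end{equation}
A large sample is entangled once $N/\Nin<4^{-2/3}\approx0.40$. Each unentangled atom contributes at least $d-1$ to the numerator of Eq.~(\ref{witness}). By the counting argument of Ref.~\cite{TothMitchell}, at least $1/9$ of the atoms are therefore entangled in the limit. With spin-blind loss, the limit stays below 1 for $\beta<1/3$.

SU(3) invariance gives $\xi^2=2N\Var M$, so Eq.~(\ref{xi3}) agrees with the independent calculation in Eq.~(\ref{VarM}). A dephased gas has the same $\Var M$, however. Certifying entanglement requires all eight variances, which can be measured by spin rotations followed by Stern--Gerlach imaging.

\section{Discussions and Conclusions}

Our results suggest three preparation methods. First, an intermediate polarization is obtained by holding $\Delta$ at the value given by Eq.~(\ref{M}). The approach is a slow power law, with errors shrinking as $N^{1/4}$ near $M^*=0$. It is therefore useful to come close to the target with a stronger gradient and then apply the lock.

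Second, a pure state is obtained by satisfying Eq.~(\ref{threshold}). For $m_F=0$ this can be done with a horizontal gradient that lowers both other sublevels \cite{Couvert}. If both are lowered by $\Delta\le\ln2$, Eq.~(\ref{xstar}) gives $x_0^*=(3e^\Delta-2)/(e^\Delta+2)$.

Third, an entangled unpolarized gas is obtained by evaporating at zero gradient. The noise reduction is 1.8~dB. This is less than the 3~dB reached by measurement in Ref.~\cite{Behbood}, but it needs no probe light or feedback.

These predictions have limits. They hold within assumptions 1--4, and we have not included the small distortion of the distribution near the escape threshold. At nonzero gradient, temperature fluctuations modulate $\Delta$ and add noise that is absent from Eq.~(\ref{s}). The entanglement also requires that SU(3)-breaking relaxation be slow compared with evaporation. Such relaxation comes from residual gradients and from the difference between the two $F=1$ scattering lengths, about $1\%$ in $^{87}$Rb \cite{vanKempen}.

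Quantum degeneracy lowers the purification threshold. For an ideal Bose gas with fugacities $z_i<1$ and occupation numbers $f_i$, the statistical weight in Eq.~(\ref{kernel}) becomes
\begin{multline*}
f_i(E_1)f_j(E_2)[1+f_j(E_4)]\\
=z_ie^{-u_i-E_3}f_j(E_4)[1+f_i(E_1)][1+f_j(E_2)].
\end{multline*}
The $f_i$ decay exponentially. Only the term without $f_i(E_1)$ and $f_j(E_2)$ therefore gains a factor $\eta$ from the $E_1$ integral. In the deep-trap limit this gives $\dot N_i\propto-z_ie^{-\eta_i}(N+N_i)$.

In a harmonic trap, $N_i\propto\mathrm{Li}_3(z_i)$. The threshold for removing a dilute impurity becomes $\ln[2z/\mathrm{Li}_3(z)]$, where $z$ is the majority fugacity. It falls from $0.69$ to $0.51$ as condensation is approached. Couvert \emph{et al.} \cite{Couvert} inferred a depth difference of about $0.5\,k_\mathrm{B}T$ in the last second of their distillation ramp. Their trap was shallow, with $\eta\approx5$, so we do not regard this as a quantitative test. A direct test would be to evaporate a nearly pure thermal cloud at zero gradient and observe the growth of the impurity fraction as $N^{-1/2}$.

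In conclusion, bosonic exchange gives spin-selective evaporation a restoring force. The magnetic field then sets a stable polarization, and complete purification sets in at a sharp threshold. The same force reduces the spin fluctuations below shot noise and, in a spin-symmetric trap, below the level allowed for any separable state.

\end{document}
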